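\documentclass[11pt,reqno,a4paper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries\filcenter}{\thesection}{1em}{}
\titleformat{\subsection}{\bfseries}{\thesubsection}{1em}{}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\VP}{\mathcal{V}_{\mathrm{P}}}
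\newcommand{\Oc}{\Omega_{\mathrm{c}}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\begin{center}
\noindent\hrulefill\\[0.6em]
{\Large\bfseries A Short Construction of Hadamard States for Yang-Mills\\[0.4em]
Theory Linearised Around Flat Connections}\\[0.2em]
\noindent\hrulefill\\[0.6em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Costeri, Murro, Schmid and Singh that
Yang-Mills theory, linearised around a flat connection on any principal bundle over
any globally hyperbolic spacetime, has a quasifree Hadamard state. On an ultrastatic
spacetime the two-point function is given by an explicit formula: it is the
Feynman-gauge vacuum, altered at frequencies below one. Its properties follow from the
spectral theorem and integration by parts in time, and the usual deformation argument
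then gives the general case. Complete gauge fixing, Sobolev Hodge theory, bounded
geometry and pseudodifferential factorisation are not needed. The two-point function
also satisfies the commutation relations and the Ward identity exactly.
\end{abstract}

\tableofcontents

\section{Introduction}

In the algebraic approach, a linear gauge theory is quantised by attaching a CCR-algebra
to its space of gauge-invariant observables~\cite{HS,GW} and then choosing a state.
Physical states are singled out by the \emph{Hadamard condition}, which restricts the
wavefront set of the two-point function~\cite{Rad}. For a massive scalar field, one
obtains such a state by deforming the spacetime to an ultrastatic one and taking the
vacuum there~\cite{FNW}. The vacuum has the two-point functions
\begin{equation}\label{eq:vacuum}
 \frac{e^{\pm\i\epsilon(t-s)}}{2\epsilon}
 =\frac{\cos\epsilon(t-s)}{2\epsilon}\pm\i\,\frac{\sin\epsilon(t-s)}{2\epsilon},
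\end{equation}
where $\epsilon$ is the square root of the spatial operator. For a gauge field, this
recipe meets three obstacles:
\begin{itemize}\itemsep0em
\item[1.] The two-point function has to respect gauge transformations.
\item[2.] The fibre metric on one-forms is indefinite, so positivity is not automatic.
\item[3.] The spectrum of $\epsilon$ may reach zero, where the cosine term
in~\eqref{eq:vacuum} diverges.
\end{itemize}
For Yang-Mills theory around a flat connection, these were overcome in~\cite{CMSS} by
fixing the gauge completely. We show that a small change in~\eqref{eq:vacuum} suffices.

\subsection{Main Results and Structure of the Paper}

We prove the Main Theorem of~\cite{CMSS}, under the same hypotheses and with the same
notion of Hadamard state, which is recalled in Definition~\ref{def:state}.

\begin{maintheorem}
Let $(\M,\g)$ be a globally hyperbolic spacetime, let $\mathsf G$ be a Lie group with a
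bi-invariant Riemannian metric, and let $A$ be a flat connection on a principal
$\mathsf G$-bundle $\mathsf P\to\M$. Let $(\VP,\sigma)$ be the phase space of Yang-Mills
theory linearised around $A$. Then there is a quasifree Hadamard state on
$\mathrm{CCR}(\VP,\sigma)$.
\end{maintheorem}

The idea is as follows. We delete the cosine term in~\eqref{eq:vacuum} on the spectral
subspace $\epsilon\le1$. This removes the divergence and leaves the commutator and the
singularities unchanged. The kernel is still a function of $t-s$ and $\epsilon$, so it
still commutes with the exterior derivative. Only positivity is lost. On coclosed test
forms, however, the temporal and longitudinal parts of any such bisolution cancel, so
positivity has to be restored only on the transverse part. There we add a bounded
low-frequency term, which completes a square and annihilates gauge transformations.

The proof gives slightly more than is stated. The commutation relations hold on all test
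forms, rather than on coclosed ones modulo gauge transformations, and there is a ghost
two-point function obeying the Ward identity. We transport these two identities through
the deformation along with the rest.

\paragraph{Structure of the Paper.} Section~\ref{sec:setting} contains the definitions and
the standard facts that we quote. Section~\ref{sec:ultra} treats ultrastatic spacetimes,
and Section~\ref{sec:general} the general case.

\subsection{Bibliographical Remarks}

The closest earlier work is~\cite{CMSS}, which extends the treatment of Maxwell theory by
Murro-Schmid~\cite{MS}; see also~\cite{Schmid}. That proof develops a Hodge decomposition
for Sobolev spaces, solves a Poisson equation to reach the Cauchy radiation gauge,
factorises the wave operator in the pseudodifferential calculus of bounded geometry, and
ends with a chain of paracausal deformations. We take from these papers the use of the
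orthogonal projection $\Pi$ onto transverse forms. On coclosed test forms, our ultrastatic
covariances have the same shape as theirs, with $\max(1,\epsilon)$ in place of a
pseudodifferential approximate square root.

Spectral constructions of the ultrastatic vacuum for the vector potential go back to
Furlani~\cite{Fur} and Fewster-Pfenning~\cite{FP}, for compact Cauchy surfaces with
trivial first cohomology. Finster-Strohmaier~\cite{FS} allowed non-compact surfaces and
treated zero modes separately, assuming the absence of zero resonances. The cancellation of
unphysical modes is the classical Gupta-Bleuler mechanism, and the Ward identity
with a ghost two-point function appears in~\cite{FP,Hol,FS}. Low-energy cutoffs, both
microlocal and spectral, were used by G\'erard-Wrochna~\cite{GW} to obtain positivity around
non-flat backgrounds, for Cauchy surfaces that are $\R^d$ or compact and parallelisable.
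For electromagnetism with edge modes, see~\cite{FJR}.

The deformation argument is due to Fulling-Narcowich-Wald~\cite{FNW}. Its gauge-theoretic
form is found in~\cite{FP,FS,GW}, and interpolating metrics in~\cite{Mul,FV}. The use of
finite propagation speed in Lemma~\ref{lem:spectral} follows Chernoff~\cite{Che}. Our
contribution is the formula~\eqref{eq:lambda} and its direct verification, which needs no
assumption on the spectrum, topology or curvature of the complete Cauchy surface.

\subsection{General Notation}

Sesquilinear forms are antilinear in the first entry, and Lorentzian metrics have signature
$(-,+,\dots,+)$. An \emph{operator} between spaces of sections is a continuous linear map from
test sections to distributional sections. We write $\WF'(B)$ for the wavefront set of the
kernel of $B$, with the sign of the second covector reversed. The set $\N^\pm$ consists of the
non-zero null covectors $\xi$ with $\pm\xi(v)>0$ for future-directed timelike $v$.

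\section{Linearised Yang-Mills Theory and its Quantisation}\label{sec:setting}

\subsection{Geometric and Analytic Preliminaries}

Call a metric on $\M=\R\times\Sigma$ \emph{split} if it has the form
$-\beta^2\d t^2+\h_t$, with $\beta>0$ and $\h_t$ Riemannian, and every slice
$\{t\}\times\Sigma$ is a Cauchy hypersurface. It is time-oriented by $\partial_t$. Every
globally hyperbolic spacetime is isometric to one with a split metric~\cite{BS}.

A bi-invariant metric on $\mathsf G$ gives an $\mathrm{Ad}$-invariant inner product on its Lie
algebra. Hence $\E:=\mathrm{Ad}(\mathsf P)\otimes\mathbb C$ has a positive-definite Hermitian
metric, and $A$ induces a flat metric connection $\nabla$ on $\E$. This is all we use about
$\mathsf P$ and $A$. Let $\Omega^k$ and $\Oc^k$ be the smooth and the compactly supported smooth
$\E$-valued $k$-forms on $\M$, and let $(\cdot,\cdot)$ be their Hodge pairing. Let $\d$ be the
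exterior covariant derivative, $\delta$ its formal adjoint, and $\square:=\d\delta+\delta\d$.
The operator $\square$ is normally hyperbolic. By flatness $\d^2=\delta^2=0$, so $\square$
commutes with $\d$ and $\delta$.

We quote three standard facts, valid for any split metric.
\begin{itemize}
\item[(F1)] \cite[Chap.~3 and App.~A.5]{BGP} The Cauchy problem for a normally hyperbolic
operator, with test sections as data on a slice, has a unique smooth solution. It is
supported in the union of the causal future and past of the data. There are unique retarded
and advanced Green operators $G^\pm\colon\Oc^k\to\Omega^k$. They are continuous, satisfy
$\square G^\pm=G^\pm\square=1$ and $\supp G^\pm\zeta\subset J^\pm(\supp\zeta)$, and, by
uniqueness of solutions, commute with $\delta$. For compact $C$ and $c\in\R$, the sets
$J^+(C)\cap\{t\le c\}$ and $J^-(C)\cap\{t\ge c\}$ are compact.
\item[(F2)] \cite[Thm.~A.5]{San}, \cite[Thm.~1.1]{Few} The causal propagator $G:=G^+-G^-$
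satisfies $\WF'(G)\subset(\N^+\times\N^+)\cup(\N^-\times\N^-)$.
\item[(F3)] \cite[Thms.~8.2.12, 8.2.14, 8.3.1]{Hor} If $\square B=B\square=0$, then both
covectors of a point of $\WF'(B)$ are null or zero. Call $B$ \emph{regular} if neither covector
of a point of $\WF'(B)$ is ever zero. A regular operator maps test sections to smooth sections,
continuously by the closed graph theorem. If $B_1,B_2$ are regular and the support of the kernel
of $B_2$ projects properly to its second factor, then
$\WF'(B_1B_2)\subset\WF'(B_1)\circ\WF'(B_2)$.
\end{itemize}

\subsection{Phase Space and Hadamard States}

Around a flat connection, the linearised Yang-Mills operator is $\delta\d$, and gauge
transformations are given by $\d$. The phase space is
\[
 \VP:=\frac{\{\zeta\in\Oc^1\mid\delta\zeta=0\}}{\delta\d\,\Oc^1},
 \qquad\sigma([\zeta],[\eta]):=(\zeta,\i G\eta).
\]
The unital $*$-algebra $\mathrm{CCR}(\VP,\sigma)$ has generators $\Phi(v)$, antilinear in
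$v\in\VP$, and $\Phi^*(v)=\Phi(v)^*$. The relations are $[\Phi(v),\Phi(w)]=0$ and
$[\Phi(v),\Phi^*(w)]=\sigma(v,w)1$. Any two non-negative Hermitian forms $\Lambda^\pm$ on $\VP$
with $\Lambda^+-\Lambda^-=\sigma$ determine a quasifree state $\omega$ with
$\omega(\Phi(v)\Phi^*(w))=\Lambda^+(v,w)$ and $\omega(\Phi^*(w)\Phi(v))=\Lambda^-(v,w)$,
see~\cite[Chap.~4]{Ger}.

\begin{definition}[{\cite[Sec.~3.4]{CMSS}}]\label{def:state}
This state is \emph{Hadamard} if $\Lambda^\pm([\zeta],[\eta])=(\zeta,\lambda^\pm\eta)$ for
continuous maps $\lambda^\pm\colon\Oc^1\to\Omega^1$ with
$\WF'(\lambda^\pm)\subset\N^\pm\times\N^\pm$ such that
\begin{itemize}\itemsep0em
\item[(i)] $(\lambda^\pm)^*=\lambda^\pm$ and $\lambda^\pm(\d\Oc^0)\subset\d\Omega^0$;
\item[(ii)] $\square\lambda^\pm=\lambda^\pm\square=0$, and
$(\lambda^+-\lambda^--\i G)\zeta\in\d\Omega^0$ whenever $\delta\zeta=0$;
\item[(iii)] $(\zeta,\lambda^\pm\zeta)\ge0$ whenever $\delta\zeta=0$.
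\end{itemize}
\end{definition}

We shall construct the following stronger object.

\begin{definition}\label{def:system}
A \emph{Hadamard system} for a split metric consists of operators $\lambda_k^\pm$ on $\E$-valued
$k$-forms, $k=0,1$, such that
\begin{itemize}\itemsep0em
\item[(H1)] $(\lambda_k^\pm)^*=\lambda_k^\pm$ and $\lambda_k^\pm\square=0$, hence also
$\square\lambda_k^\pm=0$;
\item[(H2)] $\lambda_k^+-\lambda_k^-=\i G$;
\item[(H3)] $\lambda_1^\pm\d=\d\lambda_0^\pm$ (the Ward identity);
\item[(H4)] $(\zeta,\lambda_1^\pm\zeta)\ge0$ for all $\zeta\in\Oc^1$ with $\delta\zeta=0$;
\item[(H5)] $\WF'(\lambda_k^\pm)\subset\N^\pm\times\N^\pm$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:descent}
If \emph{(H1)} and \emph{(H3)} hold, the forms $(\cdot,\lambda_1^\pm\cdot)$ descend to $\VP$.
For a Hadamard system, they are the covariances of a quasifree Hadamard state.
\end{lemma}

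\begin{proof}
For $\zeta,\psi\in\Oc^1$ with $\delta\zeta=0$, we have
\[
 (\zeta,\lambda_1^\pm\delta\d\psi)=-(\zeta,\lambda_1^\pm\d\delta\psi)
 =-(\delta\zeta,\lambda_0^\pm\delta\psi)=0.
\]
The other entry is handled by Hermiticity. By (H2) and (H4), the induced forms define a quasifree
state. By (H5) and (F3), each $\lambda_k^\pm$ maps $\Oc^k$ continuously to $\Omega^k$. All
conditions of Definition~\ref{def:state} for $\lambda_1^\pm$ now follow from (H1)--(H5).
\end{proof}

\section{Existence of Hadamard States}

\subsection{Construction on Ultrastatic Spacetimes}\label{sec:ultra}

Let $\g=-\d t^2+\h$, where $\h$ is any complete Riemannian metric on $\Sigma$. This metric is
split: a timelike curve parametrised by $t$ has $\h$-speed less than one, so it can be continued
past any finite time.

Parallel transport along the $t$-lines identifies $\E$ isometrically with the pullback of
$\E|_{t=0}$. Then $\nabla_{\partial_t}=\partial_t$, and flatness gives $[\partial_t,\nabla_X]=0$
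for vector fields $X$ on $\Sigma$. The spatial connection is thus flat and independent of $t$.
Let $\d_\Sigma$, $\delta_\Sigma$ and $\Delta=\d_\Sigma\delta_\Sigma+\delta_\Sigma\d_\Sigma$ be its
operators on $\Oc^k(\Sigma)$, and let $\langle\cdot,\cdot\rangle$ be the $L^2$-product on $\Sigma$.
Writing one-forms as $\zeta=\zeta_\T\,\d t+\zeta_\Sigma$, we have
\begin{gather*}
 (\zeta,\eta)=\int\big(-\langle\zeta_\T,\eta_\T\rangle
   +\langle\zeta_\Sigma,\eta_\Sigma\rangle\big)\,\d t,\qquad
 \d f=\dot f\,\d t+\d_\Sigma f,\qquad
 \delta\zeta=\dot\zeta_\T+\delta_\Sigma\zeta_\Sigma,
\end{gather*}
and $\square$ acts as $\partial_t^2+\Delta$ on functions and on each component.

Let $\epsilon\ge0$ be the square root of the Friedrichs extension of $\Delta$, in degrees $0$ and
$1$. Let $Q$ be the orthogonal projection onto the $L^2$-closure of $\d_\Sigma\Oc^0(\Sigma)$, and
set $\Pi:=1-Q$. Note that $Qv=0$ if $v\in\Oc^1(\Sigma)$ and $\delta_\Sigma v=0$. Quotients such as
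$\sin(\nu t)/\nu$ are extended continuously to $\nu=0$.

\begin{lemma}\label{lem:spectral}
Let $F$ be a bounded Borel function on $[0,\infty)$, $f\in\Oc^0(\Sigma)$ and $v\in\Oc^1(\Sigma)$.
\begin{itemize}\itemsep0em
\item[(i)] $(G\zeta)(t)=\int\epsilon^{-1}\sin\epsilon(t-s)\,\zeta(s)\,\d s$, componentwise, for
$\zeta\in\Oc^k$, $k=0,1$.
\item[(ii)] $\langle v,F(\epsilon)\d_\Sigma f\rangle=\langle\delta_\Sigma v,F(\epsilon)f\rangle$.
\item[(iii)] $Q$ commutes with $F(\epsilon)$, and $Q\Delta v=\d_\Sigma\delta_\Sigma v$.
\end{itemize}
\end{lemma}

\begin{proof}
The solutions provided by (F1) have compact spatial support, locally uniformly in $t$. They are
therefore smooth curves in the domain of $\epsilon^2$, and $\Delta$ acts on them as $\epsilon^2$.
Applying the spectral projection $1_{[0,n]}(\epsilon)$ turns the wave equation into an ordinary
differential equation with bounded coefficients. Solving it and letting $n\to\infty$ gives
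Duhamel's formula for $G^\pm$, and hence (i). It also shows that the solution with data $(u,0)$,
$u\in\Oc^k(\Sigma)$, is $\cos(t\epsilon)u$. Since $\d_\Sigma$ commutes with $\partial_t^2+\Delta$,
we obtain
\[
 \cos(t\epsilon)f\in\Oc^0(\Sigma),\qquad
 \cos(t\epsilon)\d_\Sigma f=\d_\Sigma\cos(t\epsilon)f.
\]
This proves (ii) for $F(\nu)=\cos t\nu$. It also shows that the self-adjoint operator
$\cos(t\epsilon)$ preserves the range of $Q$, and so commutes with $Q$. A finite complex measure on
$[0,\infty)$ is determined by its cosine transform. Applied to the spectral measures of $\epsilon$,
this extends both statements to every $F$. Finally, $Q$ fixes $\d_\Sigma\delta_\Sigma v$ and
annihilates the coclosed form $\delta_\Sigma\d_\Sigma v$.
\end{proof}

For $t,s\in\R$ and $\nu\ge0$, we define $a^\pm(t,s,\nu)$ and $b(t,s,\nu)$ by
\begin{align*}
 a^\pm&:=\frac{e^{\pm\i\nu(t-s)}}{2\nu},& b&:=0&&\text{if }\nu>1,\\
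 a^\pm&:=\pm\i\,\frac{\sin\nu(t-s)}{2\nu},&
 b&:=\frac12\Big(\cos\nu t\,\cos\nu s+\frac{\sin\nu t\,\sin\nu s}{\nu^2}\Big)&&\text{if }\nu\le1.
\end{align*}
The sum of these functions factorises:
\begin{equation}\label{eq:square}
 a^\pm+b=\phi_t^\pm(\nu)\,\overline{\phi_s^\pm(\nu)},\qquad
 \phi_t^\pm(\nu):=\begin{cases}
 (2\nu)^{-1/2}e^{\pm\i\nu t}&\text{if }\nu>1,\\[1mm]
 2^{-1/2}\big(\cos\nu t\pm\i\,\nu^{-1}\sin\nu t\big)&\text{if }\nu\le1.
 \end{cases}
\end{equation}
Each $m\in\{a^+,a^-,b\}$ is bounded uniformly in $\nu$ when $(t,s)$ stays in a compact set. For
compactly supported continuous curves $u,w$ in $L^2$, we may therefore set
\[
 m[u,w]:=\iint\big\langle u(t),m(t,s,\epsilon)w(s)\big\rangle\,\d t\,\d s.
\]
We define operators $\lambda_0^\pm$ and $\lambda_1^\pm$ by
\begin{equation}\label{eq:lambda}
\begin{aligned}
 (f,\lambda_0^\pm f')&:=a^\pm[f,f'],\\
 (\zeta,\lambda_1^\pm\eta)&:=-a^\pm[\zeta_\T,\eta_\T]+a^\pm[\zeta_\Sigma,\eta_\Sigma]
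   +b[\Pi\zeta_\Sigma,\Pi\eta_\Sigma].
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:ultra}
The operators~\eqref{eq:lambda} form a Hadamard system for $-\d t^2+\h$.
\end{proposition}

\begin{proof}
\textit{(H1) and (H2).} Each $m\in\{a^+,a^-,b\}$ satisfies $\overline{m(t,s,\nu)}=m(s,t,\nu)$ and
$(\partial_s^2+\nu^2)m=0$. As $\Pi$ commutes with $\epsilon$, integration by parts in $s$ gives (H1).
Since $a^+-a^-=\i\nu^{-1}\sin\nu(t-s)$, Lemma~\ref{lem:spectral}(i) gives (H2).

\smallskip\noindent
\textit{(H3).} We have $\Pi\d_\Sigma f=0$, and $a^\pm$ depends on $t,s$ only through $t-s$.
Integration by parts and Lemma~\ref{lem:spectral}(ii) yield
\[
 (\zeta,\lambda_1^\pm\d f)=-a^\pm[\zeta_\T,\dot f]+a^\pm[\zeta_\Sigma,\d_\Sigma f]
 =a^\pm[\dot\zeta_\T+\delta_\Sigma\zeta_\Sigma,f]=(\delta\zeta,\lambda_0^\pm f).
\]

\smallskip\noindent
\textit{(H4).} Let $\delta\zeta=0$ and put
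$r(t):=\int_{-\infty}^t\zeta_\Sigma(s)\,\d s\in\Oc^1(\Sigma)$. Then $\delta_\Sigma r=-\zeta_\T$.
For large $|t|$ the form $r(t)$ is thus coclosed, so $Qr$ has compact support in time. We integrate
by parts in $t$ and $s$, using $\partial_t\partial_sa^\pm=\nu^2a^\pm$, and then apply
Lemma~\ref{lem:spectral}(iii) and (ii):
\[
 a^\pm[Q\zeta_\Sigma,Q\zeta_\Sigma]=a^\pm[Qr,Q\Delta r]
 =a^\pm[Qr,\d_\Sigma\delta_\Sigma r]
 =a^\pm[\delta_\Sigma r,\delta_\Sigma r]=a^\pm[\zeta_\T,\zeta_\T].
\]
The temporal and longitudinal terms in~\eqref{eq:lambda} therefore cancel. By~\eqref{eq:square},
what remains is
\[
 (\zeta,\lambda_1^\pm\zeta)=(a^\pm+b)[\Pi\zeta_\Sigma,\Pi\zeta_\Sigma]
 =\Big\|\int\phi_s^\pm(\epsilon)^*\,\Pi\zeta_\Sigma(s)\,\d s\Big\|_{L^2}^2\ge0.
\]

\smallskip\noindent
\textit{(H5).} Fix the sign and let $m\in\{a^\pm,b\}$. Every $(t,s)$-derivative of
$e^{\mp\i\nu(t-s)}m$ is bounded on compact sets, uniformly in $\nu\ge0$. Indeed, this function is
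$1/(2\nu)$ or $0$ for $\nu>1$, and it is smooth on $\R^2\times[0,1]$. For real
$\vartheta,\vartheta'\in C^\infty_{\mathrm c}(\R)$ and every $n$, integration by parts gives
\begin{equation}\label{eq:decay}
 \Big|\iint\vartheta(t)\vartheta'(s)\,e^{-\i\tau t+\i\tau's}\,m(t,s,\nu)\,\d t\,\d s\Big|
 \le C_n\big(1+|\tau\mp\nu|+|\tau'\mp\nu|\big)^{-n}.
\end{equation}
Now take test forms
\[
 \zeta=\vartheta(t)e^{\i(\tau t+\xi\cdot x)}v(x),\qquad
 \eta=\vartheta'(t)e^{\i(\tau't+\xi'\cdot x)}v'(x),
\]
where the time-independent forms $v,v'$ are supported over coordinate charts of $\Sigma$. The
$L^2$-norms of the components of $e^{\i\xi\cdot x}v$ and $e^{\i\xi'\cdot x}v'$ do not depend on
$\xi,\xi'$. Let $L^\pm$ be the ray $\{(\pm\nu,\pm\nu)\mid\nu\ge0\}$. By~\eqref{eq:decay}, the
spectral theorem and $\|\Pi\|\le1$,
\[
 |(\zeta,\lambda_k^\pm\eta)|\le C_n'\big(1+\operatorname{dist}((\tau,\tau'),L^\pm)\big)^{-n}
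 \qquad\text{uniformly in }\xi,\xi'.
\]
The pairings on the left are the localised Fourier transforms of the kernel of $\lambda_k^\pm$ at
$(\tau,\xi;-\tau',-\xi')$. They decay rapidly in a conic neighbourhood of any covector with
$(\tau,\tau')\notin L^\pm$. Hence every $(\tau,\xi;\tau',\xi')$ in $\WF'(\lambda_k^\pm)$ has
$\pm\tau=\pm\tau'\ge0$. By (H1) and (F3), it also has $\tau^2=|\xi|_\h^2$ and
$\tau'^2=|\xi'|_\h^2$. If $\tau$ were zero, the whole covector would vanish, which is excluded.
So $\pm\tau=\pm\tau'>0$, and (H5) follows.
\end{proof}

\subsection{Construction on Globally Hyperbolic Spacetimes}\label{sec:general}

We now vary the metric on $\M=\R\times\Sigma$, keeping $\E$ and $\nabla$, and hence $\d$, fixed.

\begin{lemma}\label{lem:transport}
Let $\g$ and $\g'$ be split metrics that agree on $U=I\times\Sigma$, for a non-empty open interval
$I$. If $\g'$ has a Hadamard system, then so does $\g$.
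\end{lemma}

\begin{proof}
Let $\mu_k^\pm$ be the restriction to $U\times U$ of a Hadamard system for $\g'$. The Green operators
of both metrics restrict to the unique Green operators of the globally hyperbolic spacetime $U$.
So $\mu_k^\pm$ satisfies (H1)--(H5) on $U$ with respect to $\g$, and from now on all objects refer
to $\g$.

Choose a smooth function $\theta(t)$ equal to $0$ before, and to $1$ after, a compact interval
$I_0\subset I$. Set
\[
 S:=(1-\theta)G^++\theta G^-=G^+-\theta G,\qquad T:=1-\square S=[\square,\theta]G.
\]
By (F1), $S$ preserves both $\Oc^k$ and $\Oc^k(U)$. If $\zeta$ is supported in a compact set $C$,
then $T\zeta$ is supported in the compact set $(J^+(C)\cup J^-(C))\cap(I_0\times\Sigma)$. Thus
$T\colon\Oc^k\to\Oc^k(U)$ is continuous and has the properness required in (F3). Define
\[
 (\zeta,\lambda_k^\pm\eta):=(T\zeta,\mu_k^\pm T\eta).
\]
Property (H1) holds because $T\square=0$. For $\zeta\in\Oc^k(U)$ we have
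$\zeta-T\zeta\in\square\Oc^k(U)$, so $\lambda_k^\pm$ agrees with $\mu_k^\pm$ on $U\times U$.

\smallskip\noindent
\textit{(H2) and (H3).} If $\square B=B\square=0$, then $(\zeta,B\eta)=(T\zeta,BT\eta)$, since
$1-T=\square S$. Such an operator vanishes as soon as it vanishes on $U\times U$. Apply this to
$B=\lambda_k^+-\lambda_k^--\i G$ and to $B=\lambda_1^\pm\d-\d\lambda_0^\pm$.

\smallskip\noindent
\textit{(H4).} Let $\delta\zeta=0$ and put
\[
 \zeta':=\zeta-\delta\d S\zeta=T\zeta+\d\delta S\zeta.
\]
This form is coclosed and has the same class as $\zeta$ in $\VP$. Since $\delta G^\pm\zeta=0$, we have
$\delta S\zeta=-[\delta,\theta]G\zeta\in\Oc^0(U)$, so $\zeta'\in\Oc^1(U)$. The first part of
Lemma~\ref{lem:descent} gives $(\zeta,\lambda_1^\pm\zeta)=(\zeta',\mu_1^\pm\zeta')\ge0$.

\smallskip\noindent
\textit{(H5).} By (F2), $\WF'(T)\subset\WF'(G)\subset(\N^+\times\N^+)\cup(\N^-\times\N^-)$. By (F3),
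composing on the right with $T$ preserves the property $\WF'\subset\N^\pm\times\N^\pm$. So does
taking the adjoint, which exchanges the two factors of $\WF'$. It remains to note that
$\lambda_k^\pm=(\mu_k^\pm T)^*T$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
We may assume that $\M=\R\times\Sigma$ and that $\g=-\beta^2\d t^2+\h_t$ is split.

\smallskip\noindent
\textit{Step 1: An interpolating metric.} Choose a complete Riemannian metric $\h$ on $\Sigma$ with
$\h\ge\beta^{-2}\h_t$ for all $t\in[0,1]$. As $[0,1]$ is compact, it suffices to multiply any complete
metric by a sufficiently large smooth function $\ge1$. Set $\g_0:=-\d t^2+\h$. Over $0\le t\le1$,
every $\g_0$-timelike vector is then $\g$-timelike. Let $\chi\colon\R\to[0,1]$ be smooth, with
$\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$, and put
\[
 \g_\chi:=(1-\chi(t))\,\g_0+\chi(t)\,\g.
\]
A $\g_\chi$-timelike vector is timelike for $\g_0$ or for $\g$. It is therefore $\g$-timelike over
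$t\ge0$, and it is $\g_0$-timelike over $t\le0$. Along an inextendible $\g_\chi$-timelike curve, $t$
is strictly monotone, so each end of the curve eventually stays in one of these two regions. That end
is an endless timelike curve for one of the split metrics $\g$ and $\g_0$, so $t$ is unbounded along
it. The curve thus meets every slice exactly once, and $\g_\chi$ is split.

\smallskip\noindent
\textit{Step 2: Transport.} Proposition~\ref{prop:ultra} gives a Hadamard system for $\g_0$.
Lemma~\ref{lem:transport} with $I=(-\infty,0)$ gives one for $\g_\chi$, and the same lemma with
$I=(1,\infty)$ gives one for $\g$. By Lemma~\ref{lem:descent}, it defines a quasifree Hadamard state
on $\mathrm{CCR}(\VP,\sigma)$.
\end{proof}

\end{document}
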